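\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Qvec{{\bf Q}}
\newcommand\Nvec{{\bf N}}
\newcommand\Rvec{{\bf R}}
\newcommand\Zvec{{\bf Z}}
\newcommand\nvec{{\bf n}}
\newcommand\kvec{{\bf k}}
\newcommand\xvec{{\bf x}}
\newcommand\pvec{{\bf p}}
\newcommand\Acal{{\cal A}}
\newcommand\Ucal{{\cal U}}
\newcommand\Rcal{{\cal R}}
\newcommand\Vcal{{\cal V}}
\newcommand\Rr{{\mathbb R}}
\newcommand\Cc{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Uniaxial equilibria of nematic liquid crystals in the Landau--de Gennes theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the uniaxial equilibria of the one-constant Landau--de Gennes energy in three dimensions. An equilibrium that is uniaxial on a set of positive measure either has a constant director or is a radial hedgehog. This answers a question of Majumdar and confirms a conjecture of Lamy. The result is local and needs no symmetry, stability or boundary condition. It holds at all temperatures, both for the quartic bulk energy density and for the singular Maier--Saupe one. We deduce exactly which strong anchoring problems have a uniaxial solution, and we prove a corresponding classification for the gradient flow. Explicit solutions show that the hypotheses on the energy cannot be dropped.
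\end{abstract}

\textbf{Keywords:} Nematic liquid crystals, Landau--de Gennes theory, uniaxiality, biaxiality, radial hedgehog

\textbf{AMS Classification:} 35J47, 35N10, 35B06, 76A15

\section{Introduction}

A nematic liquid crystal is a fluid of elongated molecules whose orientations are correlated over long distances \cite{dg}. An undistorted sample is \emph{uniaxial}: it has one preferred axis, the director, and all directions perpendicular to that axis are equivalent. Confinement and defects can destroy this rotational symmetry, and the state is then called \emph{biaxial}.

The continuum theories differ on precisely this point. The Oseen--Frank theory and Ericksen's theory \cite{ericksen} take uniaxiality as a postulate. The Landau--de Gennes theory uses a symmetric, traceless matrix $\Qvec$, with five degrees of freedom, and contains the uniaxial states as the three-dimensional cone of matrices with a repeated eigenvalue. The minimizers of the usual bulk energy density lie on this cone. Two families of spatially varying equilibria are also known to lie on it: those with a constant director, and the spherically symmetric \emph{radial hedgehogs}.

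Are there any others? The issue already arises in \cite{am1}, where Majumdar bounds the scalar order parameter of a uniaxial global minimizer and points out that the existence of such a minimizer has to be assumed. In \cite{am2} she asked whether the hedgehogs are the only uniaxial solutions in $\Rr^3$. Majumdar and Zarnescu \cite{mz} observed that, by analyticity, the uniaxial set is either the whole domain or a null set. Energy methods rule out the first alternative for global minimizers at low temperature with topologically non-trivial boundary data \cite{hm,cl,hmp}. The closest earlier work is that of Lamy \cite{lamy}. He derived the overdetermined system satisfied by a uniaxial equilibrium and settled two cases: configurations that are invariant in one direction, and the ball with radial anchoring. He conjectured that the hedgehog is the only non-trivial uniaxial equilibrium in general. Majumdar and Wang \cite{mw} confirmed this for several classes of directors with additional symmetry or structure.

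In this paper we prove the conjecture (Theorem~\ref{thm:1}). On any connected open subset of $\Rr^3$, an equilibrium of the one-constant energy is biaxial almost everywhere, or has a constant director, or is a radial hedgehog up to a translation and an orthogonal transformation. We only require that the bulk energy density be analytic and that its uniaxial Landau expansion have a non-zero term of order two, three or four. As a consequence, a strong anchoring problem has no uniaxial solution unless the boundary condition is constant or the problem is spherically symmetric (Theorem~\ref{thm:2}). For the usual polynomial bulk energy densities we also show that the gradient flow produces no new uniaxial director fields (Theorem~\ref{thm:3}).

The proof takes place in the complex domain. The director of a uniaxial equilibrium with scalar order parameter $s$ is a harmonic morphism for the metric $s^4|d\xvec|^2$. It therefore determines a family of null lines in $\Cc^3$. Complexification and null directions are standard tools in the theory of harmonic morphisms \cite{bw1,bw2}, and we borrow them from there. The new point is that the Landau--de Gennes equations can be integrated explicitly along these lines. Either $s$ is constant along them, which leads to the hedgehog, or $s$ tends to zero at their far end. In the second case the equations can be compared with the Landau expansion at the isotropic state, even if the real solution never approaches that state, and this gives a contradiction.

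Section~\ref{sec:2} fixes the notation and the class of bulk energy densities. In Section~\ref{sec:eq} we recall the uniaxial equations, and in Section~\ref{sec:class} we solve them. Sections~\ref{sec:dir} and \ref{sec:flow} treat boundary value problems and the gradient flow. In Section~\ref{sec:4} we test the hypotheses against examples and discuss unequal elastic constants.

\section{Uniaxial Tensors and the Bulk Energy Density}
\label{sec:2}

Let $S_0$ be the space of real, symmetric, traceless $3\times3$ matrices, with $|\Qvec|^2=\tr\Qvec^2$. We write
\[
\Nvec(\nvec)=\nvec\otimes\nvec-\tfrac13{\bf I},\qquad
\Ucal=\{s\Nvec(\nvec);\ s\in\Rr,\ \nvec\in S^2\}.
\]
Tensors in $\Ucal$, including the isotropic state $\Qvec=0$, are called uniaxial, and all others biaxial. The cone $\Ucal$ is the zero set of the polynomial $(\tr\Qvec^2)^3-6(\tr\Qvec^3)^2$, see \cite{am1}. Hence a real-analytic field on a connected open set is either uniaxial everywhere or biaxial almost everywhere \cite{mz}. On $\Ucal$ the scalar order parameter is continuous, since $s^3=\frac92\tr\Qvec^3$. If $s\neq0$, then $2s/3$ is a simple eigenvalue with eigenvector $\nvec$, so $s$ and $\nvec$ are locally analytic functions of $\Qvec$.

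The bulk energy density $f_B$ is a real-analytic function on an open convex set ${\cal D}\subset S_0$ containing $0$. Both $f_B$ and ${\cal D}$ are invariant under $\Qvec\mapsto\Rvec\Qvec\Rvec^T$ for $\Rvec\in O(3)$. The function $\varphi(s)=f_B(s\Nvec(\nvec))$ is then independent of $\nvec$ and analytic on an open interval $J\ni0$. The gradient of $f_B$ in $S_0$ at $s\Nvec(\nvec)$ is invariant under rotations about $\nvec$, so it equals $\frac32\varphi'(s)\Nvec(\nvec)$. In particular $\varphi'(0)=0$. Given the elastic constant $L>0$, we define an analytic function on $J$ by
\begin{equation}\label{eq:h}
h(s)=\frac{3\varphi'(s)}{4Ls}=h_0+h_1s+h_2s^2+\ldots,
\end{equation}
so that $\nabla f_B(\Qvec)=2Lh(s)\Qvec$ for $\Qvec=s\Nvec(\nvec)$. Our standing hypothesis is
\begin{equation}\label{eq:H}
(h_0,h_1,h_2)\neq(0,0,0).
\end{equation}

For the quartic density
\begin{equation}\label{eq:quartic}
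f_B(\Qvec)=\frac a2\tr\Qvec^2-\frac b3\tr\Qvec^3+\frac c4(\tr\Qvec^2)^2,\qquad a,b\in\Rr,\quad c>0,
\end{equation}
we have $2Lh(s)=a-\frac13bs+\frac23cs^2$. Thus (\ref{eq:H}) holds at every temperature. It also holds for any polynomial of higher degree with a non-zero cubic term.

The singular density of \cite{katriel,bm} confines the eigenvalues of $\Qvec$ to the physical range $(-\frac13,\frac23)$. Up to a multiple of $|\Qvec|^2$, it is the Legendre transform of ${\bf B}\mapsto\log\int_{S^2}e^{{\bf B}\pvec\cdot\pvec}\,d\pvec$ on $S_0$. This function is analytic with positive definite Hessian, so $f_B$ is analytic. At ${\bf B}=\frac32\mu\Nvec(\nvec)$ it equals $\log4\pi+\mu^2/10+\mu^3/105+O(\mu^4)$. The cubic term of $\varphi$ is therefore $-\frac{25}{21}s^3$, and again (\ref{eq:H}) holds at every temperature.

\section{The Landau--de Gennes Theory}
\label{sec:3}

Let $\Omega\subset\Rr^3$ be open and connected. The one-constant energy and its Euler--Lagrange equations are
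\begin{equation}\label{eq:EL}
I_{LG}[\Qvec]=\int_\Omega f_B(\Qvec)+L|\nabla\Qvec|^2\,dV,\qquad
2L\Delta\Qvec=\nabla f_B(\Qvec).
\end{equation}
By an \emph{equilibrium} we mean any solution $\Qvec\in C^2(\Omega;{\cal D})$, stable or not. Equilibria are real-analytic \cite[Theorem 6.7.6]{morrey}. They are the stationary solutions of the gradient flow
\begin{equation}\label{eq:flow}
\Qvec_t=\Delta\Qvec-\frac1{2L}\nabla f_B(\Qvec).
\end{equation}

\textit{Comment: Throughout the paper, the dot product of complex vectors is bilinear, not Hermitian.}

\subsection{The Uniaxial Equations}
\label{sec:eq}

The static case of (\ref{eq:a})--(\ref{eq:c}) below is Lamy's system \cite{lamy}, written in a stereographic coordinate. We include the derivation because we also need it for the flow.

\begin{prop}\label{prop:1}
Let $s\neq0$ and $\nvec\neq-{\bf e}_3$ be smooth, and put
\[
F=\frac{n_1+in_2}{1+n_3},\qquad K=\frac{\bar F}{1+|F|^2}.
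\]
Then $\Qvec=s\Nvec(\nvec)$ solves (\ref{eq:flow}) if and only if
\begin{align}
&\nabla F\cdot\nabla F=0,\label{eq:a}\\
&sF_t=s\Delta F+2\nabla s\cdot\nabla F,\label{eq:b}\\
&s_t=\Delta s-3s|\nabla\nvec|^2-sh(s).\label{eq:c}
\end{align}
Moreover, (\ref{eq:a}) implies
\begin{align}
&4\nabla F\cdot\nabla K=|\nabla\nvec|^2,\label{eq:d}\\
&\nabla K\cdot\nabla K+2K^2\,\nabla F\cdot\nabla K=0.\label{eq:e}
\end{align}
\end{prop}

\begin{proof}
Direct differentiation gives
\begin{equation}\label{eq:split}
\Delta\Qvec-h(s)\Qvec-\Qvec_t
=\big(\Delta s-3s|\nabla\nvec|^2-sh(s)-s_t\big)\Nvec(\nvec)
+({\bf W}\otimes\nvec+\nvec\otimes{\bf W})+s{\bf M},
\end{equation}
where
\begin{align*}
{\bf W}&=s(\Delta\nvec+|\nabla\nvec|^2\nvec-\nvec_t)+2(\nabla s\cdot\nabla)\nvec,\\
{\bf M}&=2\sum_j\partial_j\nvec\otimes\partial_j\nvec-|\nabla\nvec|^2({\bf I}-\nvec\otimes\nvec).
\end{align*}
Since ${\bf W}\cdot\nvec=0$, ${\bf M}\nvec=0$ and $\tr{\bf M}=0$, the three terms on the right of (\ref{eq:split}) are mutually orthogonal. The first vanishes exactly when (\ref{eq:c}) holds.

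Stereographic projection is conformal. Thus ${\bf M}=0$ says that $\nabla\re F$ and $\nabla\im F$ are orthogonal and of equal length, which is (\ref{eq:a}). The metric of $S^2$ is $4|dF|^2/(1+|F|^2)^2$, and in this chart the tangent vector ${\bf W}$ is
\[
s\Big(\Delta F-\frac{2\bar F}{1+|F|^2}\nabla F\cdot\nabla F-F_t\Big)+2\nabla s\cdot\nabla F.
\]
Given (\ref{eq:a}), it vanishes exactly when (\ref{eq:b}) holds. Finally,
\[
\nabla K+K^2\nabla F=\frac{\nabla\bar F}{(1+|F|^2)^2}.
\]
The dot product of this identity with $\nabla F$ gives (\ref{eq:d}), and its square gives (\ref{eq:e}).
\end{proof}

\subsection{The Classification of Uniaxial Equilibria}
\label{sec:class}

For $\xvec_*\in\Rr^3$ and $\Rvec\in O(3)$, we write
\[
\rho=|\xvec-\xvec_*|,\qquad \Nvec_*(\xvec)=\Nvec\Big(\Rvec\,\frac{\xvec-\xvec_*}{\rho}\Big).
\]

\begin{thm}\label{thm:1}
Assume (\ref{eq:H}). Let $\Qvec$ be an equilibrium on a connected open set $\Omega\subset\Rr^3$ that is uniaxial on a set of positive measure. Then one of the following holds.

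(i) $\Qvec=s\Nvec(\nvec_*)$ in $\Omega$, where $\nvec_*\in S^2$ is constant and $\Delta s=sh(s)$.

(ii) There are $\xvec_*\in\Rr^3$ and $\Rvec\in O(3)$ such that $\Qvec=u(\rho)\Nvec_*$ in $\Omega\setminus\{\xvec_*\}$, where
\begin{equation}\label{eq:ode}
u''+\frac2\rho u'-\frac6{\rho^2}u=uh(u).
\end{equation}
\end{thm}

Conversely, the fields in (i) and (ii) solve (\ref{eq:EL}) on the sets indicated, by (\ref{eq:split}).

The proof rests on two lemmas about the following system on a ball $B$:
\begin{equation}\label{eq:sys}
\begin{gathered}
\nabla F\cdot\nabla F=0,\qquad s\Delta F+2\nabla s\cdot\nabla F=0,\\
3|\nabla\nvec|^2=\frac{\Delta s}{s}-h(s)-\eta,\qquad \nabla\eta\cdot\nabla F=0.
\end{gathered}
\end{equation}
Here $s:B\to J\setminus\{0\}$, $\eta:B\to\Rr$ and $\nvec:B\to S^2\setminus\{-{\bf e}_3\}$ are real-analytic, and $\nabla F$ has no zeros. For equilibria $\eta=0$. The extra function is needed in Section~\ref{sec:flow}.

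\begin{proof}[Proof of Theorem~\ref{thm:1}]
By analyticity, $\Qvec$ is uniaxial everywhere. We may assume $\Qvec\not\equiv0$. On some ball $B$ we then have $\Qvec=s\Nvec(\nvec)$ with $s,\nvec$ analytic and $s\ne0$. Changing the sign of $\nvec$ and shrinking $B$, we can assume $\nvec\neq-{\bf e}_3$.

If $\nvec$ is a constant $\nvec_*$ on $B$, then $\Qvec$ lies in the line $\Rr\Nvec(\nvec_*)$ throughout $\Omega$, by analyticity. This gives (i).

Otherwise we pass to a smaller ball on which $\nabla F\neq0$. There (\ref{eq:sys}) holds with $\eta=0$. By Lemmas~\ref{lem:1} and \ref{lem:2} below, there are $\xvec_*$ and $\Rvec$ such that, on some ball,
\begin{equation}\label{eq:radial}
\Qvec=s\Nvec_*,\qquad (\xvec-\xvec_*)\times\nabla s=0,\qquad\text{where } s=\tfrac32\tr(\Qvec\Nvec_*).
\end{equation}
These analytic identities extend to the connected set $\Omega\setminus\{\xvec_*\}$. Near each point of this set, $s$ is a function of $\rho$, and it solves (\ref{eq:ode}) because $|\nabla\nvec|^2=2/\rho^2$. By uniqueness for ordinary differential equations, the maximal solution $u$ that it determines is locally independent of the point. It is therefore the same at all points, which gives (ii).
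\end{proof}

\begin{lem}\label{lem:1}
Let (\ref{eq:sys}) hold. Assume either that $\eta\equiv0$ and (\ref{eq:H}) holds, or that $(h_1,h_2)\neq(0,0)$. Then $\Delta F\equiv0$.
\end{lem}

\begin{proof}
Suppose that $\Delta F(\xvec_0)\neq0$, and put $s_*=s(\xvec_0)$. We extend $F,K,s,\eta$ holomorphically to a neighbourhood of $\xvec_0$ in $\Cc^3$, which we shrink as needed. By (\ref{eq:d}), the third equation in (\ref{eq:sys}) reads
\begin{equation}\label{eq:K}
12\,\nabla F\cdot\nabla K=\frac{\Delta s}{s}-h(s)-\eta.
\end{equation}
This equation, the other three equations in (\ref{eq:sys}), and (\ref{eq:e}) involve no complex conjugation. They therefore hold for the extensions.

\emph{Step 1: a null frame.} Let
\[
\ell(w)=\Big(\frac{1-w^2}2,\ \frac{i(1+w^2)}2,\ w\Big),\qquad w\in\Cc.
\]
Then $\ell''$ is constant, $\ell'\cdot\ell'=1$, $\ell\cdot\ell''=-1$, and the other dot products among $\ell,\ell',\ell''$ vanish. Every ${\bf v}\in\Cc^3$ therefore satisfies
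\begin{equation}\label{eq:basis}
{\bf v}=-({\bf v}\cdot\ell'')\,\ell+({\bf v}\cdot\ell')\,\ell'-({\bf v}\cdot\ell)\,\ell''.
\end{equation}
The vector $\Zvec=\nabla F$ is non-zero and $\Zvec\cdot\Zvec=0$. After permuting the spatial coordinates we have $Z_3\neq0$, and hence $Z_1-iZ_2\ne0$. With $p=1/(Z_1-iZ_2)$ and $w=pZ_3$, we get $\Zvec=\ell(w)/p$. Define the vector fields
\[
D_0=\ell(w)\cdot\nabla,\qquad D_1=\ell'(w)\cdot\nabla,\qquad D_2=\ell''\cdot\nabla.
\]
For any holomorphic function $\phi$, (\ref{eq:basis}) gives
\begin{equation}\label{eq:ops}
\nabla\phi\cdot\nabla\phi=(D_1\phi)^2-2(D_0\phi)(D_2\phi),\qquad
\Delta\phi=D_1^2\phi-(D_1w)D_2\phi-2D_0D_2\phi.
\end{equation}
Differentiating $\nabla F\cdot\nabla F=0$ gives $(\Zvec\cdot\nabla)\Zvec=0$. Hence
\[
D_0w=D_0p=0,\qquad D_0F=D_1F=0,\qquad D_2F=-1/p,\qquad \Delta F=(D_1w)/p.
\]
Since $D_0w=0$, we have $[D_0,D_1]=-(D_1w)D_1$. Applying this to $w$, we find
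\begin{equation}\label{eq:ric}
D_0(D_1w)=-(D_1w)^2,\qquad\text{that is,}\qquad \Zvec\cdot\nabla(\Delta F)=-(\Delta F)^2.
\end{equation}
So far we have used only $\nabla F\cdot\nabla F=0$ and $\nabla F\neq0$.

\emph{Step 2: the order parameter as a coordinate.} The second equation in (\ref{eq:sys}) says that $D_0s=-\frac12sD_1w$. By (\ref{eq:ric}), the function $m=s^{-2}D_1w$ satisfies $D_0m=0$. Also $m\neq0$, because $\Delta F\ne0$.

The matrix obtained by applying $D_0,D_1,D_2$ to $s,w,F$ is triangular, with non-zero diagonal entries $-\frac12ms^3$, $ms^2$, $-1/p$. We can thus use $(F,w,s)$ as holomorphic coordinates, with $(F,w)$ in a bidisc $P$ and $s$ in a disc about $s_*$. In these coordinates
\[
D_0=-\tfrac12ms^3\partial_s,
\]
and $p,m,\eta$ are functions on $P$. Integrating $D_0\xvec=\ell(w)$, we obtain
\begin{equation}\label{eq:x}
\xvec=\gamma(F,w)+\frac{\ell(w)}{ms^2}
\end{equation}
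for a holomorphic map $\gamma:P\to\Cc^3$.

Let $\Rcal$ be the ring of polynomials in $s^2$ with coefficients holomorphic on $P$. Let $\Vcal$ be the set of linear combinations of $\partial_F$, $\partial_w$ and $s\partial_s$ with coefficients in $\Rcal$. Each element of $\Vcal$ maps $s^k\Rcal$ into itself, for every integer $k$. We claim that
\begin{equation}\label{eq:V}
D_0=s^2V_0,\qquad D_1=s^2V_1,\qquad D_2=V_2,\qquad\text{with } V_0,V_1,V_2\in\Vcal.
\end{equation}
This is clear for $V_0=-\frac12ms\partial_s$. Next write $\partial_w=\sum_i\alpha_iD_i$ and $\partial_F=\sum_i\beta_iD_i$. The coefficients are those of $\partial_w\xvec$ and $\partial_F\xvec$ in (\ref{eq:basis}). By (\ref{eq:x}),
\[
\alpha_0,\beta_0\in s^{-2}\Rcal,\qquad \beta_1=\ell'\cdot\partial_F\gamma\in\Rcal.
\]
From $\partial_wF=0$, $\partial_ww=1$ and $\partial_FF=1$ we get $\alpha_2=0$, $\alpha_1=1/(ms^2)$ and $\beta_2=-p$. Therefore
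\[
D_1=ms^2(\partial_w-\alpha_0D_0),\qquad D_2=\frac1p(\beta_0D_0+\beta_1D_1-\partial_F),
\]
which proves (\ref{eq:V}).

The second formula in (\ref{eq:ops}) now gives
\[
\Delta s=D_1^2s-ms^2(1-s\partial_s)V_2s.
\]
Here $D_1^2s\in s^5\Rcal$ and $V_2s\in s\Rcal$, and the operator $1-s\partial_s$ maps $s\Rcal$ into $s^3\Rcal$. Hence
\begin{equation}\label{eq:five}
\Delta s=s^5g\qquad\text{for some }g\in\Rcal.
\end{equation}

\emph{Step 3: continuation to the isotropic state.} By (\ref{eq:ops}), (\ref{eq:V}) and (\ref{eq:five}), equations (\ref{eq:K}) and (\ref{eq:e}) become
\begin{gather}
\partial_sK=\frac{p}{6m}\,\frac{h(s)+\eta-s^4g}{s^3},\label{eq:Ks}\\
s^2(V_1K)^2+2(V_0K)\Big(\frac{K^2}{p}-V_2K\Big)=0.\label{eq:eik}
\end{gather}
The function $h$ is analytic along the real segment from $s_*$ to $0$. Integrating (\ref{eq:Ks}) from $s_*$, we extend $K$ to all $(F,w)\in P$ and all $s\neq0$ on this segment. For fixed $(F,w)$, the left side of (\ref{eq:eik}) is then analytic in $s$ and vanishes near $s_*$. So (\ref{eq:eik}) holds along the whole segment, with $0$ excluded.

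Put $j=0$ if $h_0+\eta\not\equiv0$ on $P$. Otherwise let $j$ be the smallest index in $\{1,2\}$ with $h_j\neq0$; it exists by our hypotheses. By (\ref{eq:Ks}),
\[
\partial_sK=s^{j-3}\big(A(F,w)+O(s)\big)\qquad\text{as }s\to0,
\]
locally uniformly on $P$, where $A$ is holomorphic and $A\not\equiv0$.

Let $\Lambda(s)=\int_{s_*}^s\xi^{j-3}\,d\xi$. Since $j\leq2$, we have $|\Lambda|\to\infty$ and $s^{j-2}=O(|\Lambda|)$. It follows that $K/\Lambda\to A$ locally uniformly on $P$, and that $s\partial_sK=O(|\Lambda|)$. Cauchy's estimates give the same bound for $\partial_FK$ and $\partial_wK$. Thus
\[
V_1K=O(|\Lambda|),\qquad V_2K=O(|\Lambda|),\qquad s^{2-j}V_0K\to-\tfrac12mA.
\]
We multiply (\ref{eq:eik}) by $s^{2-j}\Lambda^{-2}$ and let $s\to0$. The first term is $O(|s|^{4-j})$, and the term containing $V_2K$ is $O(1/|\Lambda|)$. What remains is $-mA^3/p=0$ on $P$. This contradicts $A\not\equiv0$.
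\end{proof}

The remaining case is one of real geometry. The map $F$ is now a harmonic morphism for the Euclidean metric, and it is well known that its fibres are straight lines \cite{bw2}. We prove the facts that we need. The final appeal to Gauss curvature follows Lamy's treatment of the planar problem \cite{lamy}.

\begin{lem}\label{lem:2}
Let (\ref{eq:sys}) hold with $\Delta F\equiv0$. Then there are $\xvec_*\in\Rr^3$ and $\Rvec\in O(3)$ such that, on a smaller ball, $\nvec=\Rvec(\xvec-\xvec_*)/\rho$ and $s$ is a function of $\rho=|\xvec-\xvec_*|$.
\end{lem}

\begin{proof}
The real and imaginary parts of $\Zvec=\nabla F$ are orthogonal and have the same non-zero length. Let $\kvec$ be an analytic unit vector field orthogonal to both. Then $d\nvec$ annihilates $\kvec$, and its restriction to $\kvec^\perp$ is a similarity with ratio $|\nabla\nvec|/\sqrt2$.

The Hessian ${\bf H}$ of $F$ satisfies ${\bf H}\Zvec=0$. Since
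\[
{\bf I}=\kvec\otimes\kvec+\frac{\Zvec\otimes\bar\Zvec+\bar\Zvec\otimes\Zvec}{|\Zvec|^2},
\]
we have $\kvec\cdot{\bf H}\kvec=\Delta F=0$. Differentiating $\kvec\cdot\Zvec=0$ in a direction ${\bf v}\in\Cc^3$ gives $\Zvec\cdot\partial_{\bf v}\kvec=-\kvec\cdot{\bf Hv}$. The choices ${\bf v}=\kvec,\Zvec,\bar\Zvec$ yield in turn
\[
\partial_\kvec\kvec=0,\qquad \partial_\Zvec\kvec=\mu\Zvec,\qquad \bar\Zvec\cdot\partial_\kvec\Zvec=-\bar\mu|\Zvec|^2,
\]
for a complex function $\mu$. In particular $\nabla\kvec$ has eigenvalues $0,\mu,\bar\mu$. We take the divergence of the first identity, and combine the third with $\partial_\kvec F=0$. This gives
\begin{equation}\label{eq:mu}
\partial_\kvec\re\mu=-\re(\mu^2),\qquad \partial_\kvec|\nabla\nvec|^2=-2(\re\mu)|\nabla\nvec|^2.
\end{equation}

By (\ref{eq:sys}), the real vectors $\nabla s$ and $\nabla\eta$ are parallel to $\kvec$. If one of them is non-zero at some point, then near that point $\kvec$ is normal to a family of level surfaces. Their shape operators are symmetric, so $\mu$ is real. If both vanish identically, then $|\nabla\nvec|$ is constant by (\ref{eq:sys}). In that case (\ref{eq:mu}) gives $\re\mu=0$ and then $\mu=0$, so that $\kvec$ is constant.

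In either case, on a smaller ball, $\kvec$ is normal to a foliation by totally umbilic surfaces, and its integral curves are straight lines. A leaf is part of a plane or of a sphere. Near that leaf, the foliation therefore consists of parallel planes or concentric spheres. The functions $s$ and $\eta$ are constant on the leaves. Hence so is $\Delta s$, and by (\ref{eq:sys}) so is $|\nabla\nvec|$.

Thus $\nvec$ maps each leaf into $S^2$ by a local isometry, up to a constant non-zero scale factor. By Gauss's Theorema Egregium, the leaves are not planes. They are spheres about a point $\xvec_*$, and $\nvec=\nu((\xvec-\xvec_*)/\rho)$ because $\partial_\kvec\nvec=0$. The same theorem shows that the scale factor of $\nu$ is one. So $\nu$ is a local isometry of $S^2$, and hence the restriction of some $\Rvec\in O(3)$.
\end{proof}

\textbf{Remark:} For $\Omega=\Rr^3$, Theorem~\ref{thm:1} answers the question in \cite{am2} without any condition at infinity. It also shows that a uniaxial equilibrium has no disclination lines, and that its director has at most one point defect.

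\subsection{Strong Anchoring}
\label{sec:dir}

Now let $\Omega$ be bounded and connected, with smooth boundary. We prescribe a smooth boundary condition
\[
\Qvec_0=s_0\Nvec(\nvec_0)\quad\text{on }\partial\Omega,\qquad s_0\in J\setminus\{0\}\text{ constant}.
\]
We call $(\Omega,\Qvec_0)$ \emph{symmetric} in two cases: if $\Qvec_0$ is constant, or if $\Omega$ is a ball or a spherical shell centred at $\xvec_*$ and $\Qvec_0=s_0\Nvec_*$ for some $\Rvec\in O(3)$. As in \cite{am1}, we consider
\[
\Acal=\{\Qvec\in W^{1,2}(\Omega;S_0);\ \Qvec=\Qvec_0\text{ on }\partial\Omega\},\qquad
\Acal_u=\{\Qvec\in\Acal;\ \Qvec\in\Ucal\text{ a.e.}\}.
\]
For the quartic density, a critical point in $\Acal$ has $\Delta\Qvec\in L^2$, since $W^{1,2}\subset L^6$. It therefore lies in $W^{2,2}(\Omega)\subset C(\overline\Omega)$, and it is an equilibrium by Schauder theory.

\begin{thm}\label{thm:2}
(a) Assume (\ref{eq:H}). If $(\Omega,\Qvec_0)$ is not symmetric, then every equilibrium $\Qvec\in C(\overline\Omega)$ with boundary values $\Qvec_0$ is biaxial almost everywhere.

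(b) Let $f_B$ be given by (\ref{eq:quartic}). Then $I_{LG}$ has a uniaxial critical point in $\Acal$ if and only if $(\Omega,\Qvec_0)$ is symmetric. In all other cases,
\[
\min_{\Acal}I_{LG}<\min_{\Acal_u}I_{LG}.
\]
\end{thm}

\begin{proof}
(a) Suppose that $\Qvec$ is uniaxial on a set of positive measure. In case (i) of Theorem~\ref{thm:1}, continuity gives $\Qvec_0=s_0\Nvec(\nvec_*)$, which is constant.

In case (ii), $\rho$ maps $\Omega\setminus\{\xvec_*\}$ onto an open interval $(\rho_1,\rho_2)$, on which $u$ is analytic. A non-zero constant does not solve (\ref{eq:ode}), so the set $\{u=s_0\}$ is countable. By continuity of the scalar order parameter,
\[
\rho(\partial\Omega)\subset\{\rho_1,\rho_2\}\cup\{u=s_0\}.
\]
Hence $\rho$ is constant on each component of $\partial\Omega$. Each component is a closed surface, so it is a whole sphere about $\xvec_*$. Thus $\Omega$ is a ball or a shell, and $\Qvec_0=s_0\Nvec_*$ by continuity.

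(b) The ``only if'' statement follows from (a). Suppose that the data are symmetric. The energy is invariant under rotations of the values of $\Qvec$, so in the radial case we may take $\Rvec={\bf I}$. The fields $s\Nvec(\nvec_0)$ in the constant case, and $u(\rho)\Nvec_*$ in the radial case, are then the fixed points in $\Acal$ of a compact group of symmetries of $I_{LG}$. A minimizer among these fields exists by the direct method. It is a critical point in $\Acal$ by the principle of symmetric criticality \cite{palais}.

Finally, $\Acal_u$ contains a cut-off extension of $\Qvec_0$ and is weakly sequentially closed, so both minima are attained. If they are equal, a minimizer in $\Acal_u$ is a uniaxial critical point in $\Acal$, and the data are symmetric.
\end{proof}

In particular, the uniaxial global minimizer assumed in \cite{am1} can exist only for symmetric data. For all other data, a minimizer in the restricted class $\Acal_u$ is not even a critical point of the full energy. This holds for every temperature and every $L>0$.

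\subsection{The Gradient Flow}
\label{sec:flow}

One might expect the time-dependent problem to admit further uniaxial solutions, such as travelling hedgehogs. The next result excludes them. It applies in particular to (\ref{eq:quartic}).

\begin{thm}\label{thm:3}
Let $f_B$ be a polynomial with $(h_1,h_2)\neq(0,0)$, and let $\Qvec$ be a smooth solution of (\ref{eq:flow}) on $\Omega\times(t_1,t_2)$, where $\Omega\subset\Rr^3$ is open and connected. For all but countably many $t$, the field $\Qvec(\cdot,t)$ is biaxial almost everywhere, or is uniaxial with a constant director, or has the radial form (\ref{eq:radial}). In the last two cases the director is at rest: $\nvec_t=0$ wherever $\Qvec(\cdot,t)\neq0$.
\end{thm}

\begin{proof}
Smooth solutions of analytic semilinear parabolic systems are analytic in the space variables \cite{friedman}. By (\ref{eq:flow}), the same is true of all time derivatives of $\Qvec$. Let $T$ be the set of times at which $\Qvec$ is uniaxial throughout $\Omega$. At all other times it is biaxial almost everywhere. Let $T^*$ consist of those points of $T$ whose every neighbourhood meets $T$ in an uncountable set. Then $T\setminus T^*$ is countable and $T^*$ has no isolated points.

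Fix $t_0\in T^*$ and a point $\xvec_0$ with $\Qvec(\xvec_0,t_0)\neq0$; if there is no such point, there is nothing to prove. We work in a small cylinder about $(\xvec_0,t_0)$. There the simple eigenvalue $2s/3$ and its eigenvector $\nvec\neq-{\bf e}_3$ are analytic functions of $\Qvec$. The difference $\Qvec-s\Nvec(\nvec)$ vanishes for $t\in T$, so it vanishes to infinite order at each $t\in T^*$. By the orthogonal decomposition (\ref{eq:split}), equations (\ref{eq:a})--(\ref{eq:c}) and all their time derivatives hold for $t\in T^*$.

Put $\sigma=\log|s|$, $\eta=\sigma_t$, $\kappa=F_t$, $\chi=F_{tt}$, $\Zvec=\nabla F$ and $D=\Zvec\cdot\nabla$. We differentiate (\ref{eq:a}) twice and (\ref{eq:b}) once in time. For $t\in T^*$ this gives, together with (\ref{eq:b})--(\ref{eq:d}),
\begin{equation}\label{eq:dyn}
\begin{gathered}
D\kappa=0,\qquad D\chi=-\nabla\kappa\cdot\nabla\kappa,\qquad 2D\sigma=\kappa-\Delta F,\\
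2D\eta=\chi-\Delta\kappa-2\nabla\sigma\cdot\nabla\kappa,\qquad
12DK=\Delta\sigma+\nabla\sigma\cdot\nabla\sigma-\eta-h(s).
\end{gathered}
\end{equation}

\emph{Step 1: $\kappa\equiv0$ at each $t\in T^*$.} Suppose not. By (\ref{eq:b}), $F$ is not constant at that time, so there is a point where $\kappa\neq0$ and $\Zvec\neq0$. We extend all functions holomorphically near this point. Let ${\bf Y}(y)$, $y\in\Cc^2$, parametrize a complex plane through it that is transversal to $\Zvec$. We introduce coordinates $(y,z)$ by
\[
\xvec={\bf Y}(y)+z\,(\Zvec/\kappa)({\bf Y}(y)).
\]
Since $D(\Zvec/\kappa)=0$, we have $D=\kappa\partial_z$, and $\kappa$ depends only on $y$.

Let $\tau=\dv(\Zvec/\kappa)=\Delta F/\kappa$ and $\tau_0(y)=\tau(y,0)$. By (\ref{eq:ric}), $\partial_z\tau=-\tau^2$, so $\tau=\tau_0/(1+\tau_0z)$. The Jacobian determinant ${\cal J}$ of $(y,z)\mapsto\xvec$ satisfies $\partial_z{\cal J}=\tau{\cal J}$, and $2\partial_z\sigma=1-\tau$. Hence
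\begin{equation}\label{eq:exp}
{\cal J}={\cal J}(y,0)(1+\tau_0z),\qquad s=s(y,0)\,e^{z/2}(1+\tau_0z)^{-1/2}.
\end{equation}
Choose $y_0$ with $\tau_0(y_0)\neq0$, or any $y_0$ if $\tau_0\equiv0$. Choose a ray $\Gamma$ from $0$ into the half-plane $\re z>0$ on which $1+\tau_0(y_0)z\neq0$. For small $\epsilon$, the function $|1+\tau_0z|$ is bounded away from zero on the convex set
\[
E_\epsilon=\{(y,z);\ |y-y_0|<\epsilon,\ {\rm dist}(z,\Gamma)<\epsilon\}.
\]

We say that a germ at $(y_0,0)$ has \emph{type} $\lambda\geq0$ if it extends holomorphically to some $E_\epsilon$ and is bounded there by $C(1+|z|)^Ce^{\lambda\re z}$ for some $C$. Types add under multiplication. They are preserved by integration in $z$ and, by Cauchy's estimates, by differentiation in $y$ and $z$. The inverse Jacobian matrix has entries of type $0$, by Cramer's rule and (\ref{eq:exp}). So differentiation in $\xvec$ also preserves types.

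Now $\kappa$ and $\sigma$ have type $0$. By (\ref{eq:dyn}), so do $\chi$, $\eta$ and $12\kappa\partial_zK+h(s)$, in that order. Let $d\geq1$ be the degree of $h$. Then $h(s)$ has type $d/2$, and hence so does $K$. Equation (\ref{eq:e}) reads
\[
\tfrac23\kappa\,\partial_z(K^3)=-\nabla K\cdot\nabla K,
\]
so $K^3$ has type $d$. Thus $K$ has type $d/3$, and so do $\partial_zK$ and $h(s)$. But by (\ref{eq:exp}), at $y=y_0$ and for large $z\in\Gamma$,
\[
|h(s)|\geq C^{-1}|z|^{-d/2}e^{(d/2)\re z}.
\]
This is a contradiction.

\emph{Step 2.} Since $t_0$ is not isolated in $T^*$, Step 1 gives $\kappa\equiv\chi\equiv0$ at $t_0$. In particular $\nvec_t=0$, and $D\eta=0$ by (\ref{eq:dyn}). Either $\nvec(\cdot,t_0)$ is locally constant, or (\ref{eq:sys}) holds on a ball and Lemmas~\ref{lem:1} and \ref{lem:2} give (\ref{eq:radial}) on a smaller ball. Both conclusions extend by analyticity, as in the proof of Theorem~\ref{thm:1}.
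\end{proof}

\section{Discussion}
\label{sec:4}

We have shown that, in the one-constant theory, the hedgehog is the only distortion of the director that is compatible with exact uniaxiality. The proof uses the Landau expansion at $s=0$, analyticity of $h$ up to that point, and the form of the elastic energy. Three examples show that none of these hypotheses can simply be omitted. Note that any even function $h$ arises from a bulk energy density that depends only on $|\Qvec|^2$.

\emph{The condition (\ref{eq:H}).} Let
\[
s=(1+|\xvec|^2)^{-1/2},\qquad F=\frac{2(x_1+ix_2)}{2x_3+i(|\xvec|^2-1)},
\]
so that $\nvec$ is the Hopf map. The static equations (\ref{eq:a}) and (\ref{eq:b}) hold, $\Delta s=-3s^5$, and $|\nabla\nvec|^2=32s^4$. This is a uniaxial equilibrium on $\Rr^3$ for $h(s)=-99s^4$, that is, for $f_B$ a negative multiple of $|\Qvec|^6$.

\emph{Analyticity.} With $r^2=x_1^2+x_2^2$, let $s=r^{-1/2}$ and $F=e^{r+ix_3}$. Then (\ref{eq:a})--(\ref{eq:c}) hold with $h(s)=\frac14s^4-6\,{\rm sech}^2(s^{-2})$. On the region $1<r<2$, the values of $s$ stay away from $0$ and $\infty$. We can therefore modify $f_B$ into a coercive $C^\infty$ density that satisfies (\ref{eq:H}), without affecting the solution. Thus Theorem~\ref{thm:1} fails for merely smooth densities, in contrast to the planar result of \cite{lamy}.

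\emph{The elastic energy.} Let $f_B$ be the quartic (\ref{eq:quartic}), and consider
\begin{equation}\label{eq:aniso}
I_{LG}[\Qvec]+L_2\int_\Omega|\dv\Qvec|^2\,dV.
\end{equation}
A uniaxial field is critical when $\Delta\Qvec+(L_2/L)\,\Pi(\nabla\dv\Qvec)=h(s)\Qvec$, where $\Pi$ is the orthogonal projection onto $S_0$. Take the conical helix
\[
\nvec=\tfrac1{\sqrt3}\big(\sqrt2\cos qx_3,\ \sqrt2\sin qx_3,\ 1\big).
\]
The $33$ entry of $\Nvec(\nvec)$ vanishes. Write $\Nvec(\nvec)=\Nvec_1+\Nvec_2$, where $\Nvec_2$ is the upper $2\times2$ block. Then
\[
\Delta\Nvec_1=-q^2\Nvec_1,\quad \Pi(\nabla\dv\Nvec_1)=-\tfrac12q^2\Nvec_1,\quad
\Delta\Nvec_2=-4q^2\Nvec_2,\quad \dv\Nvec_2=0.
\]
If $L_2=6L$, then $s\Nvec(\nvec)$ is a solution for any constant $s$ with $h(s)=-4q^2$. Non-zero $s$ and $q$ with this property exist whenever $a<b^2/(24c)$.

The list in Theorem~\ref{thm:1} is therefore incomplete for at least one ratio of elastic constants, and we do not obtain a classification for general $L_2$. The conclusion of Theorem~\ref{thm:2}(a) does persist under small anisotropy.

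\begin{prop}\label{prop:2}
Let $f_B$ be given by (\ref{eq:quartic}), and suppose that $(\Omega,\Qvec_0)$ is not symmetric. There is $\epsilon>0$ such that, for $|L_2|<\epsilon$, every critical point of (\ref{eq:aniso}) in $\Acal$ is biaxial almost everywhere.
\end{prop}

\begin{proof}
For small $|L_2|$, the Euler--Lagrange system is strongly elliptic with constant coefficients, so its solutions are analytic as before. If the claim fails, there are critical points $\Qvec_k\in\Acal_u$ for a sequence of constants $L_2$ tending to zero. Test the equation with $\Qvec_k$ minus a fixed smooth extension of $\Qvec_0$. Since $c>0$, this bounds $\Qvec_k$ in $W^{1,2}$. A subsequence converges weakly in $W^{1,2}$, strongly in $L^4$ and almost everywhere. Its limit lies in $\Acal_u$ and is a critical point of $I_{LG}$ in $\Acal$, contradicting Theorem~\ref{thm:2}.
\end{proof}

For the one-constant energy with non-constant strong anchoring, the existence of a uniaxial global minimizer is now reduced to the minimality of the hedgehog in a ball or a shell. That question depends on the temperature and on the size of the domain \cite{gm,insz}, and it is not decided by the methods used here.

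\end{document}
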